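\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bL}{\boldsymbol{\Lambda}}
\newcommand{\WZ}{W^{\mathcal Z}}
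\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Optimal bounds for model functions]{Optimal bounds for $(k,c)$ model functions, and moderate growth of generalized Whittaker functions over $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaplan proved that the functions in the model of a $(k,c)$ representation of $\GL_{kc}$ over a $p$-adic field are bounded by a power of the height. We determine the smallest such power for every $(k,c)$ representation. For Speh representations with tempered data we prove that these functions decay along the Levi subgroup, and find the best uniform exponent in each fundamental direction; in the unramified case all these exponents hold at once. We also remove the hypotheses of the moderate growth theorem. For any reductive group, any unipotent subgroup with a character, and any representation of finite length, all equivariant functionals have moderate growth if and only if they form a finite-dimensional space. In that case the model functions have asymptotic expansions along split tori.
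\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $F$ be a finite extension of $\mathbb Q_p$ with ring of integers $\Oo$, and let $\psi$ be a nontrivial character of $F$. For $k,c\ge1$ put $G=\GL_{kc}(F)$ and $K=\GL_{kc}(\Oo)$. Let $P=M\ltimes U$ be the group of block upper triangular matrices with $k$ blocks of size $c$, and put $\psi_k(u)=\psi(\sum_i\tr u_{i,i+1})$ for $u\in U$. A representation $\rho$ of $G$ of finite length is a $(k,c)$ representation if its wave front set consists of the orbit $(k^c)$ and $\Hom_U(\rho,\psi_k)$ is a line $\bC\lambda$. Its model consists of the functions
\[
W_\xi(g)=\lambda(\rho(g)\xi),\qquad \xi\in\cV_\rho ,
\]
where $\cV_\rho$ is the space of $\rho$. Let $\norm g$ be the largest absolute value of an entry of $g$ or $g^{-1}$.

Kaplan \cite[Theorem~6.5]{Kap26} proved that $W_\xi(g)\ll\norm g^D$ for an exponent $D$ depending only on $\rho$. His exponent is at least $2kc\binom k2\binom c2$. Our first result gives the exact value. The unique irreducible subquotient of $\rho$ which admits a $(k,c)$ functional corresponds, in the Zelevinsky classification, to segments of length $c$. Let $d_1\le\dots\le d_k$ be the real exponents of the centers of these segments, counted with their degrees (see \S~\ref{ssec:kc}).

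\begin{theorem}[see Theorem~\ref{thm:optimal}]\label{thm:A}
Let $\rho$ be a $(k,c)$ representation and $D\in\bR$. The bound $W_\xi(g)\ll\norm g^D$ holds for every $\xi\in\cV_\rho$ if and only if
\[
D\ \ge\ D(\rho):=c\max_{0\le i\le k}\Big(\sum_{a>i}d_a-\sum_{a\le i}d_a-c\,i(k-i)\Big).
\]
\end{theorem}

For the Speh representation $\rho_c(\tau)$ of a unitary generic $\tau$ we have $D(\rho)=0$, and the question becomes one of decay. Assume that $k\ge2$ and $\tau$ is tempered. For $m=\diag(m_1,\dots,m_k)\in M$ put $x_i=m_{i+1}^{-1}m_i$; these matrices are bounded on the support of $W_\xi$. We say that $e\in\bR^{k-1}$ \emph{bounds} $\rho_c(\tau)$ if for every $\xi$ and $\eps>0$,
\begin{equation}\label{eq:bounds}
W_\xi(um\kappa)\ \ll\ \delta_P^{1/2-\eps}(m)\prod_{i=1}^{k-1}\abs{\det x_i}^{-e_i/c},\qquad u\in U,\ m\in M,\ \kappa\in K .
\end{equation}
For $1\le i<k$ and $1\le j\le c$ define
\begin{equation}\label{eq:E}
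E_{i,j}=(k-i)\binom j2+i\binom{c+1-j}2,\qquad
E_i=\min_jE_{i,j}=\frac{c^2i(k-i)-r_i(k-r_i)}{2k},
\end{equation}
where $r_i$ is the remainder of $ic$ modulo $k$.

\begin{theorem}[see Theorems~\ref{thm:gauge} and \ref{thm:unram}]\label{thm:B}
Let $\tau$ be an irreducible tempered representation of $\GL_k(F)$, $k\ge2$.
\begin{enumerate}
\item For each $1\le j\le c$, the vector $(E_{1,j},\dots,E_{k-1,j})$ bounds $\rho_c(\tau)$.
\item If $\tau$ is unramified, then $(E_1,\dots,E_{k-1})$ bounds $\rho_c(\tau)$.
\item A vector $e$ bounds $\rho_c(1\times\dots\times1)$ if and only if $e_i\ge E_i$ for all $i$.
\end{enumerate}
\end{theorem}

In particular $W_\xi\ll\delta_P^{1/4-\eps}$ for all tempered $\tau$, and $W_\xi\ll\delta_P^{1/2-1/(2k)-\eps}$ when $\tau$ is also unramified. The theorem determines the infimum of the exponents for which the gauge estimate \cite[Theorem~7.3]{Kap26} holds for all tempered $\tau$, and this infimum is negative (Corollary~\ref{cor:gauge}). We expect that (2) is true for every tempered $\tau$. This follows from (1) when $k=2$ or $c=1$, but we have not proved it in general.

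Next we drop the assumptions on the group, the unipotent subgroup, the wave front set and the uniqueness of $\lambda$. A functional has \emph{moderate growth} if all the functions $W_\xi$ attached to it are $\ll\norm g^D$, for a single $D$.

\begin{theorem}[see Theorems~\ref{thm:general} and \ref{thm:expansion}]\label{thm:C}
Let $G$ be a connected reductive group over $F$, $U$ a unipotent $F$-subgroup, $\psi_U$ a character of $U$, and $\pi$ a representation of $G$ of finite length.
\begin{enumerate}
\item The functionals of moderate growth in $\Hom_U(\pi,\psi_U)$ separate the points of the twisted Jacquet module $J_{U,\psi_U}(\pi)$.
\item Every element of $\Hom_U(\pi,\psi_U)$ has moderate growth if and only if this space is finite-dimensional.
\item In that case, given $W_\xi$ and a split torus, the cocharacter lattice is a finite disjoint union of translates of free monoids, on each of which $\mu\mapsto W_\xi(\mu(\varpi))$ is an exponential polynomial.
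\end{enumerate}
\end{theorem}

Here $\varpi$ is a uniformizer. By \cite{MW87,Var14}, the finiteness condition holds for the degenerate Whittaker models attached to any maximal orbit in the wave front set. For $(k,c)$ models, the problem of an asymptotic expansion is raised in the introductions of \cite{LM20} and \cite{Kap26}. Part (3) shows that an expansion exists, although our proof does not make the cones explicit. As an application, the Rankin--Selberg integrals of \cite[\S10.1]{Kap26}, whose convergence is proved there, are rational in $q^{-s}$.

We describe the proofs and their relation to earlier work. As in \cite{Kap26}, we write $W_\xi$ as an integral of a Zelevinsky model function, using the transition map of Lapid and Mao \cite{LM20}. Kaplan estimates the support of the integrand. We instead dominate the integrand by a spherical section and apply the Gindikin--Karpelevich formula. The parameter of the section is free within a polyhedron, and Theorems~\ref{thm:A} and \ref{thm:B}(1) come from two choices of it. The second choice must be combined with an average over $c!$ flags in $F^c$. We note that for unitary $\tau$, the boundedness of $W_\xi$ can also be extracted from the inner product formula of \cite{LM20}.

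In the unramified case, a recursion of Loh and Pikaz \cite{LP26} expresses the spherical function as a sum over interlacing arrays of lattices. We show that the number of arrays does not decrease when the top row is degenerated, and degenerate it until it is close to the center of $M$. The values of the spherical function at $\diag(m_1,I_{(k-1)c})$ were computed by Zelingher \cite{Ze24}.

Asymptotic expansions were known for Whittaker functions (see \cite{LM09} and its references), for Shalika functions \cite{JR96}, and for large classes of spherical spaces \cite{Del10,SV17}. The space underlying the $(k,c)$ model is in general not spherical. For Theorem~\ref{thm:C} we build functionals from truncated integrals of matrix coefficients, in the spirit of the stable integrals of \cite{LM15}. We control them by the theory of constructible functions of Denef \cite{Den84}, Cluckers and Loeser \cite{CL10}, and Cluckers, Gordon and Halupczok \cite{CGH14}. For other uses of this theory in harmonic analysis see \cite{CCH16,GLMS26}.

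Section~\ref{sec:prelim} contains the notation. In \S~\ref{sec:whittaker} we bound Zelevinsky model functions and transfer the bound to the $(k,c)$ model. Theorem~\ref{thm:A} is proved in \S~\ref{sec:optimal}, Theorem~\ref{thm:B} in \S~\ref{sec:gauge} and \S~\ref{sec:unram}, and Theorem~\ref{thm:C} in \S~\ref{sec:general}, which is independent of \S~\ref{sec:whittaker}--\S~\ref{sec:unram}. The application is in \S~\ref{sec:application}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $\abs\varpi=q^{-1}$, $\nu=\abs{\det}$, $\bN=\{0,1,2,\dots\}$ and $x_+=\max(x,0)$. We identify algebraic groups with their $F$-points. Representations are smooth and complex. Parabolic induction and the Jacquet functor $r_R$ along a parabolic subgroup $R$ are normalized. The notation $f\ll g$ means $\abs f\le Cg$, where $C$ may depend on the representation, the vector and auxiliary exponents, but not on the group variables. We assume that $\psi$ has conductor $\Oo$. Changing $\psi$ translates the model on the left by a fixed central element of $M$, which does not affect our bounds.

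Let $B=T\ltimes N$ be the upper triangular Borel subgroup of $G=\GL_{kc}$. We label the coordinate $(i-1)c+j$ by $(i,j)$, where $1\le i\le k$ and $1\le j\le c$. For $t=\diag(t_{ij})\in T$ and a real array $y=(y_{ij})$ put $\abs t^y=\prod\abs{t_{ij}}^{y_{ij}}$. Then
\begin{equation}\label{eq:modulus}
\delta_B^{1/2}(t)=\delta_P^{1/2}(t)\prod_{i,j}\abs{t_{ij}}^{\frac{c+1}2-j},\qquad
\delta_P(m)=\prod_{i=1}^k\abs{\det m_i}^{c(k+1-2i)}=\prod_{i=1}^{k-1}\abs{\det x_i}^{c\,i(k-i)}.
\end{equation}
The height is submultiplicative and bi-$K$-invariant. For $g=um\kappa\in UMK$ it satisfies
\begin{equation}\label{eq:height}
\abs{\det m_i}^{\pm1}\le\norm m^c\le\norm g^c .
\end{equation}

\subsection{The Gindikin--Karpelevich formula}\label{ssec:GK}
Borel subgroups containing $T$ correspond to total orders on the coordinates. For such a subgroup $B_1=TN_1$ and a real array $\zeta$, define
\[
f_{B_1,\zeta}(vt\kappa)=\delta_{B_1}^{1/2}(t)\abs t^\zeta,\qquad v\in N_1,\ t\in T,\ \kappa\in K.
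\]
Let $\overline N_1$ be opposite to $N_1$. Suppose that $\zeta_p>\zeta_{p'}$ whenever the coordinate $p$ precedes $p'$ for $B_1$ and follows it for $B$. Then (see \cite[Theorem~3.1]{Cas80})
\begin{equation}\label{eq:GK}
\int_{N\cap\overline N_1}f_{B_1,\zeta}(vg)\,dv=C_\zeta\,f_{B,\zeta}(g),\qquad C_\zeta<\infty .
\end{equation}

\subsection{Representations of type $(k,c)$}\label{ssec:kc}
Let $\rho$ be a $(k,c)$ representation. The group $\GL_c^\triangle=\{\diag(h,\dots,h)\}$ acts on $\lambda$ by a character $\eta_\rho$. By \cite[Lemma~7.1]{Kap26}, the $x_i$ are bounded when $W_\xi(um\kappa)\ne0$. Thus \eqref{eq:bounds} remains true when the $e_i$ are increased.

Since $J_{U,\psi_k}$ is exact, exactly one irreducible subquotient $\rho_0$ of $\rho$ has a $(k,c)$ functional. Its wave front set is $(k^c)$; see the proof of \cite[Lemma~5.1]{Kap26}. Evaluation at the identity is nonzero on any irreducible subrepresentation of the model of $\rho$. Hence the model of $\rho$ contains the model of $\rho_0$.

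By \cite[II.2]{MW87}, the irreducible $(k,c)$ representations are the $Z(\Delta_1+\dots+\Delta_l)$, where each $\Delta_b$ is a segment of length $c$ whose center $\sigma_b$ is a supercuspidal representation of $\GL_{k_b}$, and $\sum k_b=k$. Write $\rho_0$ in this form, and let $e(\sigma_b)$ be the real number for which $\sigma_b\nu^{-e(\sigma_b)}$ is unitary. The sequence $d_1\le\dots\le d_k$ lists the numbers $e(\sigma_b)$, each $k_b$ times.

Let $\tau$ be the irreducible generic representation with cuspidal support $\sigma_1,\dots,\sigma_l$. By \cite[\S2]{LM20},
\begin{equation}\label{eq:embedding}
\rho_0\subset\tau\nu^{\frac{1-c}2}\times\tau\nu^{\frac{3-c}2}\times\dots\times\tau\nu^{\frac{c-1}2}.
\end{equation}
When $\tau$ is unitary, $\rho_0$ is the Speh representation $\rho_c(\tau)$.

\subsection{The Zelevinsky data}
Let $B'=TN'$ be the Borel subgroup obtained by ordering the coordinates first by $j$ and then by $i$. Let $Q\supset B'$ be the parabolic subgroup with Levi part $L=\GL_k^c$, whose $j$-th factor acts on the coordinates $(1,j),\dots,(k,j)$. Put $B_L=B'\cap L$ and $N_L=N'\cap L$, and let $\psi_L$ be the standard generic character of $N_L$. Extend it to $N'$, trivially on the unipotent radical of $Q$.

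The following are \cite[Lemma~5.3 and Corollary~5.7]{Kap26}, conjugated by a permutation matrix. The space $\Hom_{N'}(\rho,\psi_L)$ is one-dimensional. For a suitable generator $\lambda_{\mathcal Z}$, the functions $\WZ_\xi(g)=\lambda_{\mathcal Z}(\rho(g)\xi)$ satisfy
\begin{equation}\label{eq:transition}
W_\xi(g)=\int_{N\cap\overline N{}'}\WZ_\xi(vg)\,dv .
\end{equation}
The group $N\cap\overline N{}'$ has its entries in the positions $((i,j),(i',j'))$ with $i<i'$ and $j>j'$.

\section{Bounds for Whittaker functions}\label{sec:whittaker}

We begin with a form of the classical argument on finite functions (cf.\ \cite{LM09}) which keeps track of logarithmic factors. It is used in two settings.
\begin{enumerate}
\item[(a)] $H=G$, $R=P$ and $\psi_R=\psi_k$. The elements $t_\alpha$ are $t_a=\diag(\varpi I_{ac},I_{(k-a)c})$, $1\le a<k$.
\item[(b)] $H=L$, $R=B_L$ and $\psi_R=\psi_L$. The elements $t_\alpha$ are $t_{a,j}=\diag(\varpi I_a,I_{k-a})$, $1\le a<k$, placed in the $j$-th factor of $L$.
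\end{enumerate}
In both, let $R_\alpha\supset R$ be the parabolic subgroup of $H$ whose Levi part is the centralizer of $t_\alpha$, and let $V_\alpha$ be its unipotent radical.

\begin{lemma}\label{lem:recurrence}
Let $\pi$ be a representation of $H$, and let $\ell$ be a functional on $\pi$ which transforms by $\psi_R$ under the unipotent radical of $R$. For each $\alpha$ let $p_\alpha$ be a monic polynomial which annihilates $t_\alpha$ on $r_{R_\alpha}(\pi)$. Assume that its roots have absolute value at most $C_\alpha>0$, and that those of absolute value $C_\alpha$ are simple. Then for every vector $\xi$,
\[
\ell(\pi(t)\xi)\ll\delta_R^{1/2}(t)\prod_\alpha C_\alpha^{n_\alpha},\qquad t=\prod_\alpha t_\alpha^{n_\alpha},\quad n_\alpha\in\bZ .
\]
\end{lemma}

\begin{proof}
Put $f_\xi(n)=\delta_R^{-1/2}(t)\ell(\pi(t)\xi)$. For $v\in V_\alpha$ we have $\psi_R(tvt^{-1})=\psi(\varpi^{n_\alpha}h_\alpha(v))$, where $h_\alpha$ is a nonzero linear form on $V_\alpha$. Taking $v$ in the stabilizer of $\xi$, we see that $f_\xi(n)=0$ once some $n_\alpha$ is less than a constant.

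Let $S_\alpha$ be the shift $n_\alpha\mapsto n_\alpha+1$. Then $p_\alpha(S_\alpha)f_\xi=f_{\xi'}$, where $\xi'=p_\alpha(\delta_R^{-1/2}(t_\alpha)\pi(t_\alpha))\xi$. Since $\delta_R(t_\alpha)=\delta_{R_\alpha}(t_\alpha)$, the vector $\xi'$ is a finite sum of vectors $\pi(v)\xi''-\xi''$ with $v\in V_\alpha$. Hence $f_{\xi'}(n)=0$ once $n_\alpha$ exceeds a constant.

It follows that the product of the series $\sum_nf_\xi(n)X^n$ with $\prod_\alpha\prod_\omega(1-\omega X_\alpha)$ is a Laurent polynomial, where $\omega$ runs over the roots of $p_\alpha$ with multiplicity. By partial fractions, the $n$-th coefficient of $\prod_\omega(1-\omega X)^{-1}$ is $\ll C_\alpha^n$. The lemma follows.
\end{proof}

Let $\rho$ be a $(k,c)$ representation. We call a real array $y=(y_{ij})$ a \emph{majorant} for $\rho$ in either of the following cases.
\begin{enumerate}
\item[(M1)] For all $j$ and $a$ we have $\sum_{i\le a}y_{ij}\le\sum_{i\le a}d_i$. Equality holds for $a=k$, and the inequality is strict whenever $a<k$ and $d_a=d_{a+1}$.
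\item[(M2)] $\rho=\rho_c(\tau)$ with $\tau$ tempered, and for all $j$ the sum $\sum_{i\le a}y_{ij}$ is negative for $1\le a<k$ and zero for $a=k$.
\end{enumerate}
We always put $\zeta_{ij}=y_{ij}+j-\frac{c+1}2$.

\begin{lemma}\label{lem:zel}
If $y$ is a majorant for $\rho$, then $\WZ_\xi\ll f_{B',\zeta}$ for every $\xi\in\cV_\rho$.
\end{lemma}

\begin{proof}
Let $\cW$ be the space of the functions $\delta_Q^{-1/2}\WZ_\xi|_L$. It is a quotient of $r_Q(\rho)$ and a subrepresentation of $\Ind_{N_L}^L\psi_L$. Since $\lambda_{\mathcal Z}$ is unique, $r_Q(\rho)$ has exactly one generic irreducible subquotient. By \eqref{eq:embedding} and Frobenius reciprocity it is $\tau_L=\bigotimes_j\tau\nu^{j-(c+1)/2}$. Therefore $\tau_L$ is a subquotient of $\cW$, and $\End_L(\cW)$ embeds in $\Hom_{N_L}(\cW,\psi_L)=\bC$. Consequently the center of $L$ and the Bernstein center of $L$ act on $\cW$ by the same scalars as on $\tau_L$.

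On the center of $L$, the character $\abs t^\zeta$ is the absolute value of the central character of $\tau_L$. The torus $T$ is generated by this center, the $t_{a,j}$ and $T\cap K$, and $\rho(K)\xi$ is finite. So it suffices to verify the hypothesis of Lemma~\ref{lem:recurrence} in setting (b), with $\pi=\cW$ and $C_{a,j}=\abs{t_{a,j}}^\zeta$.

In case (M2), $\lambda_{\mathcal Z}$ factors through the map $r_Q(\rho)\to\tau_L$ given by \eqref{eq:embedding}, so $\cW\cong\tau_L$. By Casselman's criterion for temperedness, the eigenvalues of $t_{a,j}$ on the Jacquet module have absolute value at most $q^{-a(j-(c+1)/2)}$, which is less than $C_{a,j}$.

In case (M1) put $\sigma'_b=\sigma_b\nu^{j-(c+1)/2}$ and
\[
p(X)=\prod_I\Big(X-\prod_{b\in I}\omega_{\sigma'_b}(\varpi)\Big),
\]
where $\omega$ denotes the central character and $I$ runs over the subsets of $\{1,\dots,l\}$ with $\sum_{b\in I}k_b=a$. We claim that $p$ annihilates $t_{a,j}$ on $r_{R_{a,j}}(\cW)$.

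As the cuspidal support varies in its Bernstein component, the coefficients of $p$ are regular functions, that is, elements of the Bernstein center of $L$. Let $L'$ be the Levi part of $R_{a,j}$. The Jacquet functor intertwines the action of these elements with the action of their pullbacks to the Bernstein center of $L'$ (\cite{BD84}, \cite[\S2.4]{BDK86}). The element $p(t_{a,j})$ of the latter center vanishes on every irreducible representation of $L'$ lying over our component: take $I$ to be the part of the cuspidal support which belongs to the factor $\GL_a$. So this element is zero. The claim follows because the Bernstein center of $L$ acts on $\cW$ by scalars.

The roots of $p$ have absolute value at most $q^{-(d_1+\dots+d_a)-a(j-(c+1)/2)}\le C_{a,j}$. If $d_a=d_{a+1}$, the last inequality is strict. If $d_a<d_{a+1}$, at most one set $I$ attains the first bound.
\end{proof}

\begin{proposition}\label{prop:transfer}
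Let $y$ be a majorant for $\rho$ such that
\begin{equation}\label{eq:convergence}
y_{i'j'}-y_{ij}>j-j'\qquad\text{whenever } i<i'\text{ and } j>j'.
\end{equation}
Then for every $\xi\in\cV_\rho$,
\[
W_\xi(vt\kappa)\ll f_{B,\zeta}(t)=\delta_P^{1/2}(t)\abs t^y,\qquad v\in N,\ t\in T,\ \kappa\in K .
\]
\end{proposition}

\begin{proof}
Condition \eqref{eq:convergence} says that $\zeta_{i'j'}>\zeta_{ij}$, which is the hypothesis of \eqref{eq:GK} for $B_1=B'$. Combine \eqref{eq:transition}, Lemma~\ref{lem:zel}, \eqref{eq:GK} and \eqref{eq:modulus}.
\end{proof}

\section{The optimal exponent of growth}\label{sec:optimal}

Let $\rho$ be a $(k,c)$ representation. For $0\le i\le k$ put $\Sigma(i)=d_1+\dots+d_i+\frac c2i(k-i)$. Then
\begin{equation}\label{eq:Sigma}
D(\rho)=c\big(\Sigma(k)-2\min\Sigma\big),\qquad \Sigma(i+1)-2\Sigma(i)+\Sigma(i-1)=d_{i+1}-d_i-c .
\end{equation}
Let $\Sigma^\flat$ be the largest convex function on $\{0,\dots,k\}$ with $\Sigma^\flat\le\Sigma$. It has the same minimum as $\Sigma$, and it agrees with $\Sigma$ at $0$, at $k$ and at the minimum points of $\Sigma$. Put $b_i=\Sigma^\flat(i)-\Sigma^\flat(i-1)$.

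\begin{theorem}\label{thm:optimal}
\begin{enumerate}
\item For every $\xi\in\cV_\rho$ and $g=um\kappa\in UMK$,
\[
W_\xi(g)\ll\prod_{i=1}^k\abs{\det m_i}^{b_i}\le\norm g^{D(\rho)} .
\]
\item There are $\xi\in\cV_\rho$ and $g_r\in G$, $r\in\bN$, with $\norm{g_r}=q^r$ and $\abs{W_\xi(g_r)}=q^{rD(\rho)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $z_i=b_i-\frac c2(k+1-2i)$ and $y_{ij}=z_i$. Then
\begin{equation}\label{eq:partial}
\sum_{i\le a}(d_i-z_i)=\Sigma(a)-\Sigma^\flat(a)\ge0 ,
\end{equation}
with equality for $a=k$. If equality holds for some $0<a<k$, the second difference of $\Sigma$ at $a$ is at least that of $\Sigma^\flat$, so $d_{a+1}-d_a\ge c$ by \eqref{eq:Sigma}. Thus (M1) holds. Since the $b_i$ are nondecreasing, $z_{i+1}-z_i\ge c$, which gives \eqref{eq:convergence}. Proposition~\ref{prop:transfer} and \eqref{eq:modulus} yield the first inequality. The second follows from \eqref{eq:height}, because $\sum\abs{b_i}=\Sigma(k)-2\min\Sigma$.

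(2) We may assume that $\rho=\rho_0$. Let $i$ be the smallest minimum point of $\Sigma$. If $i$ is $0$ or $k$, then $D(\rho)=c\abs{d_1+\dots+d_k}$. The central character of $\rho$ has absolute value $\abs{\cdot}^{c(d_1+\dots+d_k)}$, so we take $\lambda(\xi)=1$ and $g_r=\varpi^{\pm r}I_{kc}$.

Now let $0<i<k$. Then $\Sigma(i-1)>\Sigma(i)\le\Sigma(i+1)$, so $d_{i+1}-d_i>c$. The segments of $\rho$ fall into two groups, with exponents $d_1,\dots,d_i$ and $d_{i+1},\dots,d_k$, and no segment of one group is linked to a segment of the other. Let $\rho_1$ and $\rho_2$ be the corresponding irreducible $(i,c)$ and $(k-i,c)$ representations, with functionals $\lambda_1$ and $\lambda_2$. Let $P_i=M_i\ltimes V_i$ be the standard parabolic subgroup of type $(ic,(k-i)c)$, and let $\overline P_i=M_i\ltimes\overline V_i$ be its opposite. By \cite[8.5]{Zel80},
\[
\rho\cong\Ind_{\overline P_i}^G(\rho_1\otimes\rho_2).
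\]
For $\varphi$ in this space put $\varphi^0(g)=(\lambda_1\otimes\lambda_2)(\varphi(g))$, and consider
\begin{equation}\label{eq:jacquet}
\lambda'(\varphi)=\int_{V_i}\varphi^0(v)\psi_k^{-1}(v)\,dv .
\end{equation}

Equality holds in \eqref{eq:partial} for $a=i$. Hence the first $i$ rows of $y$ form a majorant for $\rho_1$, and the remaining rows form a majorant for $\rho_2$. Proposition~\ref{prop:transfer} gives $\varphi^0\ll f_{B_1,\zeta}$, where $B_1=(B\cap M_i)\overline V_i$. For $a\le i<a'$ we have $\zeta_{a'j'}-\zeta_{aj}\ge c+j'-j>0$. So \eqref{eq:jacquet} converges absolutely by \eqref{eq:GK}, and a change of variables shows that $\lambda'\in\Hom_U(\rho,\psi_k)$.

Choose $\varphi$ supported in $\overline P_i(V_i\cap K)$ and constant on $V_i\cap K$, with $\lambda'(\varphi)=1$. By uniqueness we may take $\lambda=\lambda'$. Let $g_r=\diag(\varpi^rI_{ic},\varpi^{-r}I_{(k-i)c})$. The substitution $v\mapsto g_rvg_r^{-1}$ in the integral for $\lambda'(g_r\cdot\varphi)$ gives
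\[
W_\varphi(g_r)=\delta_{P_i}^{1/2}(g_r)\,\omega_{\rho_1}(\varpi^r)\,\omega_{\rho_2}(\varpi^{-r}),
\]
because $\psi_k$ is trivial on $g_r(V_i\cap K)g_r^{-1}$. Since $\delta_{P_i}^{1/2}(g_r)=q^{-rc^2i(k-i)}$, the absolute value is $q^{rc(\Sigma(k)-2\Sigma(i))}=q^{rD(\rho)}$.
\end{proof}

This proves Theorem~\ref{thm:A}. A unitary generic $\tau$ is a product of twists of discrete series by powers $\nu^s$ with $\abs s<\frac12$. Hence $d_{i+1}-d_i\le1$ for all $i$, and $\sum d_i=0$. Then $\Sigma$ is concave and vanishes at $0$ and $k$, so $D(\rho_c(\tau))=0$.

\section{The gauge estimate}\label{sec:gauge}

In this section and the next, $k\ge2$, $\tau$ is tempered and $\rho=\rho_c(\tau)$. The character $\eta_\rho$ is unitary, because the central character of $\rho$ is.

We first interpret the numbers \eqref{eq:E}. Put $\phi(a)=a(c-a)/2$, and let $\mathcal S$ be the multiset in which each of the numbers $\frac{c+1}2-j$, $1\le j\le c$, occurs $k$ times.

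\begin{lemma}\label{lem:E}
Write $ic=a_1+\dots+a_k$, where $a_1\ge\dots\ge a_k$ are integers and $a_1-a_k\le1$. Then $E_i=\min_jE_{i,j}$ equals the sum of the $ic$ largest elements of $\mathcal S$, which is $\sum_l\phi(a_l)$. The minimum is attained at $j=\lfloor ic/k\rfloor+1$, and the last equality in \eqref{eq:E} holds.
\end{lemma}

\begin{proof}
For $\theta=\frac{c+1}2-j$ we have $c\theta=\binom{c+1-j}2-\binom j2$, so $E_{i,j}=ic\theta+\sum_{s\in\mathcal S}(s-\theta)_+$. This is at least the sum of the $ic$ largest elements of $\mathcal S$, with equality for the stated $j$. That sum is $\sum_l\phi(a_l)$, because $\phi(a)=\sum_{j\le a}(\frac{c+1}2-j)$. Finally $k\sum a_l^2=(ic)^2+r_i(k-r_i)$.
\end{proof}

For $h\in\GL_c$ let $t(h)=\diag(t_1(h),\dots,t_c(h))$ be the torus part of an Iwasawa decomposition of $h$ with respect to the upper triangular subgroup $B_c$. Let $\mathfrak S_c$ be the group of permutation matrices.

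\begin{lemma}\label{lem:average}
For every $h\in\GL_c$ we have $\prod_{w\in\mathfrak S_c}\delta_{B_c}(t(wh))\le1$.
\end{lemma}

\begin{proof}
Let $\mathfrak c_r(h)$ be the largest absolute value of an $r\times r$ minor of the last $r$ rows of $h$. Then $\mathfrak c_r(h)=\abs{t_{c-r+1}(h)\cdots t_c(h)}$, so
\[
\delta_{B_c}^{1/2}(t(h))=\prod_{r=1}^{c-1}\abs{\det h}^{r/c}\,\mathfrak c_r(h)^{-1}.
\]
Let $w_0\in\mathfrak S_c$ reverse the order of the rows. The Laplace expansion gives $\abs{\det h}\le\mathfrak c_r(h)\mathfrak c_{c-r}(w_0h)$. Hence $\delta_{B_c}(t(h))\delta_{B_c}(t(w_0h))\le1$. Apply this to $wh$ and multiply over $w$.
\end{proof}

\begin{theorem}\label{thm:gauge}
For each $1\le j_0\le c$, the vector $(E_{i,j_0})_i$ bounds $\rho_c(\tau)$.
\end{theorem}

\begin{proof}
Let $\eps>0$. Writing $[\,\cdot\,]$ for the indicator of a condition, put
\[
y_{ij}=j_0-j-k(j_0-j)_+[i=1]+k(j-j_0)_+[i=k]-\eps c(k+1-2i).
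\]
Each column has sum $0$, and for $1\le a<k$,
\begin{equation}\label{eq:ysum}
\sum_{i\le a}y_{ij}=a(j_0-j)-k(j_0-j)_+-\eps c\,a(k-a)<0 .
\end{equation}
For $i<i'$ we have $y_{i'j'}-y_{ij}\ge j-j'+2\eps c$. So (M2) and \eqref{eq:convergence} hold.

Put $\Phi(m)=\max_{\kappa\in K}\abs{W_\xi(m\kappa)}$. This function and the right-hand side of \eqref{eq:bounds} are invariant under $\GL_c^\triangle$ on the left and under $M\cap K$ on the right. By the Cartan decomposition we may therefore assume that $m_k=I_c$ and $m_1$ is diagonal. Proposition~\ref{prop:transfer}, applied to $\diag(wm_1,\dots,wm_k)$, gives
\[
\Phi(m)\ll\delta_P^{1/2}(m)\prod_{i=1}^k\prod_{j=1}^c\abs{t_j(wm_i)}^{y_{ij}},\qquad w\in\mathfrak S_c .
\]

Take the geometric mean over $w$, and put $\bar y_i=\frac1c\sum_jy_{ij}$. For $i=1,k$, the entries of $t(wm_i)$ are those of $m_i$ permuted by $w$, so the mean of the $i$-th factor is $\abs{\det m_i}^{\bar y_i}$. For $1<i<k$ we have $y_{ij}=\bar y_i+\frac{c+1}2-j$, so the $i$-th factor is $\abs{\det m_i}^{\bar y_i}\delta_{B_c}^{1/2}(t(wm_i))$. By Lemma~\ref{lem:average} its mean is at most $\abs{\det m_i}^{\bar y_i}$. Since $\sum\bar y_i=0$,
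\[
\Phi(m)\ll\delta_P^{1/2}(m)\prod_{a=1}^{k-1}\abs{\det x_a}^{\bar y_1+\dots+\bar y_a}.
\]
Summing \eqref{eq:ysum} over $j$ gives $\bar y_1+\dots+\bar y_a=-E_{a,j_0}/c-\eps c\,a(k-a)$. By \eqref{eq:modulus} this is \eqref{eq:bounds}.
\end{proof}

\section{The unramified case}\label{sec:unram}

Let $\tau=\chi_1\times\dots\times\chi_k$, where the $\chi_a$ are unramified unitary characters. Then $\rho_c(\tau)$ is the irreducible product of the characters $\chi_a\circ\det$ of $\GL_c$. Let $W^\circ_k$ be the spherical function in its model, with $W_k^\circ(I_{kc})=1$.

\subsection{Patterns of lattices}
Let $\bL=(\Lambda_1,\dots,\Lambda_k)$ be a tuple of lattices in $F^c$. A \emph{pattern} with top row $\bL$ is a family of lattices $\Lambda_i^a$, $1\le i\le a\le k$, such that
\[
\Lambda_i^k=\Lambda_i,\qquad \Lambda_i^{a+1}\subset\Lambda_i^a\subset\Lambda_{i+1}^{a+1}\quad(a<k).
\]
Let $\cN(\bL)$ be the number of patterns. It is finite and $\GL_c$-invariant, and it vanishes unless $\Lambda_1\subset\dots\subset\Lambda_k$. For $m\in M$ put $\cN(m)=\cN(m_1\Oo^c,\dots,m_k\Oo^c)$.

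\begin{lemma}\label{lem:patterns}
We have $\abs{W_k^\circ(m)}\le\delta_P^{1/2}(m)\cN(m)$. If all the $\chi_a$ are trivial, then $W_k^\circ(m)=\delta_P^{1/2}(m)\cN(m)$.
\end{lemma}

\begin{proof}
Let $W_{k-1}^\circ$ be the function attached to $\chi_1,\dots,\chi_{k-1}$, with $W_1^\circ=\chi_1\circ\det$. Write $m=\diag(m_{<k},m_k)$. Loh and Pikaz \cite[Lemmas~4.1 and~4.2]{LP26}, extending a method of Jacquet \cite{Jac09} which is based on Godement sections, prove that
\begin{multline*}
W^\circ_k(m)=\chi_k(\det m)\,\nu(m)^{(k-1)c/2}\,\nu(m_k)^{-(k-1)c}\\
\times\int_{\GL_{(k-1)c}}W^\circ_{k-1}(h)\,\chi_k^{-1}(\det h)\,\nu(h)^{c-kc/2}\,\mathbf 1(h^{-1}m_{<k})\,\mathbf 1(m_k^{-1}\pr(h))\,dh .
\end{multline*}
Here $\mathbf 1$ is the characteristic function of the integral matrices, $\pr(h)$ consists of the last $c$ rows of $h$, and $\GL_{(k-1)c}(\Oo)$ has volume $1$.

Write $h=u'm'\kappa'$ according to the parabolic subgroup $P'$ of type $(c^{k-1})$, so that $dh=\delta_{P'}^{-1}(m')\,du'\,dm'\,d\kappa'$. Put $\Lambda_i=m_i\Oo^c$ and $\Lambda_i'=m_i'\Oo^c$. The second characteristic function says that $\Lambda'_{k-1}\subset\Lambda_k$. The first says that $\Lambda_i\subset\Lambda'_i$, and that the $(i,j)$ block of $u'^{-1}$ lies in $\Hom(\Lambda_j,\Lambda_i')$. The integral of $\psi_{k-1}(u')$ over this set vanishes unless $\Lambda'_i\subset\Lambda_{i+1}$ for all $i<k-1$, in which case it equals $\prod_{i<j<k}\nu(m'_im_j^{-1})^c$. Collecting the powers of $\nu$, we get
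\[
\delta_P^{-1/2}(m)W_k^\circ(m)=\sum_{\Lambda_i\subset\Lambda'_i\subset\Lambda_{i+1}}\chi_k(\det m/\det m')\,\delta_{P'}^{-1/2}(m')W_{k-1}^\circ(m') .
\]
The lemma follows by induction on $k$.
\end{proof}

\subsection{Degeneration to the center}

\begin{lemma}\label{lem:degeneration}
Let $F^c=X\oplus Y$, with projection $p$ onto $Y$. Put $\Lambda_i'=(\Lambda_i\cap X)\oplus p(\Lambda_i)$. Then $\cN(\bL)\le\cN(\bL')$.
\end{lemma}

\begin{proof}
A lattice $\Lambda$ is the same as a triple consisting of lattices $X_\Lambda=\Lambda\cap X$ and $Y_\Lambda=p(\Lambda)$, and a homomorphism $\gamma_\Lambda\colon Y_\Lambda\to X/X_\Lambda$. We have $\Lambda\subset\widetilde\Lambda$ if and only if $X_\Lambda\subset X_{\widetilde\Lambda}$, $Y_\Lambda\subset Y_{\widetilde\Lambda}$, and $\gamma_\Lambda$ and $\gamma_{\widetilde\Lambda}$ induce the same map $Y_\Lambda\to X/X_{\widetilde\Lambda}$.

Fix $X_\Lambda$ and $Y_\Lambda$ for all the entries of a pattern. The homomorphisms below the top row are then subject to a system of additive equations, whose constant terms come from the top row. For $\bL'$ we obtain the associated homogeneous system, which has at least as many solutions. Now sum over the choices of the $X_\Lambda$ and $Y_\Lambda$.
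\end{proof}

\begin{proposition}\label{prop:upper}
For $\Lambda_1\subset\dots\subset\Lambda_k$ and $\eps>0$, $\cN(\bL)\ll\prod_{i=1}^{k-1}[\Lambda_{i+1}:\Lambda_i]^{E_i/c+\eps}$.
\end{proposition}

\begin{proof}
The operation of Lemma~\ref{lem:degeneration} preserves the indices $[\Lambda_{i+1}:\Lambda_i]$. Let $v_1,\dots,v_c$ be the standard basis of $F^c$. Applying the lemma with $X=\langle v_1,\dots,v_r\rangle$ and $Y=\langle v_{r+1},\dots,v_c\rangle$, for $r=1,\dots,c-1$ in turn, we may assume that $\Lambda_i=\bigoplus_j\varpi^{n_{ij}}\Oo v_j$. Among the diagonal chains with the same indices and at least as many patterns, choose one which minimizes
\[
\Theta=\sum_i\sum_{j<j'}(n_{ij}-n_{ij'})^2 .
\]

For $j<j'$, apply the lemma with $X=\langle v_j+v_{j'}\rangle$ and $Y=\langle v_l:l\ne j\rangle$. After a change of basis, this replaces $(n_{ij},n_{ij'})$ by $(\max(n_{ij},n_{ij'}),\min(n_{ij},n_{ij'}))$ in every row $i$, and it preserves $\Theta$. (The same operation occurs in the Schur positivity inequalities of \cite{LPP07}.) Repeating it, we may assume that $n_{i1}\ge\dots\ge n_{ic}$ for all $i$.

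Subtracting $1$ from the first column is the action of an element of $\GL_c$, so it cannot decrease $\Theta$. This means that
\[
2\sum_i\sum_{j>1}(n_{i1}-n_{ij})\le k(c-1).
\]
All the terms are nonnegative, so $0\le n_{i1}-n_{ij}\le kc$. Up to a scalar, the chain therefore corresponds to $\big(\prod_at_a^{n_a}\big)t_0$, where $t_a$ is as in setting (a) of \S~\ref{sec:whittaker}, $t_0$ lies in a fixed finite set, and $cn_a-\log_q[\Lambda_{a+1}:\Lambda_a]$ is bounded.

The exponents of the cuspidal support of $\rho_c(1\times\dots\times1)$ form the multiset $\mathcal S=-\mathcal S$. By Lemma~\ref{lem:E}, the eigenvalues of $t_a$ on its Jacquet module have absolute value at most $q^{E_a}$. Lemma~\ref{lem:patterns} and Lemma~\ref{lem:recurrence}, with $C_a=q^{E_a+c\eps}$, complete the proof.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
For $1\le i<k$ and $r\ge1$ we have $\cN(t_i^r)\ge q^{rE_i}$.
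\end{proposition}

\begin{proof}
Identify the lattices between $\varpi^r\Oo^c$ and $\Oo^c$ with the submodules of $\Omega=(\Oo/\varpi^r)^c$. We use only rows of the form $(0,\dots,0,A,\Omega,\dots,\Omega)$, where $A$ is a free direct summand. The top row has this form, with $i-1$ zeros, $A=0$ and $k-i$ copies of $\Omega$. There are two ways to pass to the next row: enlarge $A$ and delete one $\Omega$, or shrink $A$ and delete one zero.

Let $a_1,\dots,a_k$ be as in Lemma~\ref{lem:E}, so that $a_1>0$ and $a_k<c$. Let $s_l$ be the rank of $A$ after $l$ steps, with $s_0=0$. At step $l$, enlarge $A$ to rank $s_l=s_{l-1}+a_l$ if this number is at most $c$. Otherwise shrink it to rank $s_l=s_{l-1}+a_l-c$. Then $0<s_l\le c$ for $l\ge1$. Since $a_1+\dots+a_{k-1}=ic-a_k$, we get $s_{k-1}=c-a_k$, and exactly $i-1$ of the $k-1$ steps shrink $A$. So all the steps are possible.

A free module of rank $s'$ has at least $q^{rs(s'-s)}$ direct summands of rank $s$. Hence step $l$ can be made in at least $q^{r\beta_l}$ ways, where $\beta_l=a_l(c-s_l)$ if we enlarge and $\beta_l=s_l(c-a_l)$ if we shrink. In both cases $\beta_l=\phi(s_l)-\phi(s_{l-1})+\phi(a_l)$. Thus
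\[
\sum_{l<k}\beta_l=\phi(c-a_k)+\sum_{l<k}\phi(a_l)=E_i .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:unram}
If $\tau$ is unramified and tempered, then $(E_i)_i$ bounds $\rho_c(\tau)$. If $e$ bounds $\rho_c(1\times\dots\times1)$, then $e_i\ge E_i$ for all $i$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:patterns} and Proposition~\ref{prop:upper} give \eqref{eq:bounds} for $W_k^\circ$. Every $W_\xi$ is a linear combination of right translates of $W_k^\circ$. For fixed $g$ we have $Kg\subset U\mathcal CK$ with $\mathcal C\subset M$ compact. The right-hand side of \eqref{eq:bounds} is a character of $M$, so the bound passes to translates. The second assertion follows from Lemma~\ref{lem:patterns} and Proposition~\ref{prop:lower}.
\end{proof}

This completes the proof of Theorem~\ref{thm:B}.

\begin{corollary}\label{cor:gauge}
Let $k\ge2$ and $D_0=\frac{E_{k-1}}{c(k-1)}-\frac c2$.
\begin{enumerate}
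\item For every tempered $\tau$ and $\eps>0$, $W_\xi(um\kappa)\ll\delta_P^{1/4-\eps}(m)$.
\item The estimate $W_\xi(um\kappa)\ll\prod_{i<k}\abs{\det(m_k^{-1}m_i)}^{-D}$ holds for all tempered $\tau$ and all $\xi$ if $D>D_0$. It fails for the spherical vector of $\rho_c(1\times\dots\times1)$ if $D<D_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Take the geometric mean of the bounds of Theorem~\ref{thm:gauge} for $j_0=\lceil c/2\rceil$ and for $c+1-j_0$. This gives $e_i=\frac k2\lfloor c^2/4\rfloor\le\frac{c^2}4i(k-i)$.

(2) The right-hand side is $\prod_a\abs{\det x_a}^{-aD}$. Let $j=\lfloor(k-1)c/k\rfloor+1$, and put
\[
\gamma(a)=\frac c2(k-a)-\frac{E_{a,j}}{ca}.
\]
This function is concave in $a>0$, and $\gamma(k-1)=-D_0$ by Lemma~\ref{lem:E}. Since $j\le c$ and $j-1\le(k-1)c/k$,
\[
\gamma(1)-\gamma(k-1)=(k-2)\Big(\frac c2-\frac{kj(j-1)}{2c(k-1)}\Big)\ge0 .
\]
So $\gamma(a)\ge-D_0$ for $1\le a<k$, and Theorem~\ref{thm:gauge} gives the first assertion. For the second, evaluate at $t_{k-1}^r$ and use Proposition~\ref{prop:lower}.
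\end{proof}

\section{Arbitrary groups and unipotent subgroups}\label{sec:general}

In this section $G$ is a connected reductive group. We fix a closed embedding $G\subset\GL_n$, which defines the height. Let $U$ be a unipotent $F$-subgroup with a character $\psi_U$, and let $\pi$ be a representation of $G$ of finite length on a space $\cV$.

\subsection{Constructible functions}
A subset of $F^a\times\bZ^b$ is \emph{definable} if it is given by a first order formula built from the field operations and constants of $F$, the addition and order of $\bZ$, and $\val$. A map is definable if its graph is. The definable subsets of $\bZ^b$ are the Presburger sets. We use the following known facts, where $X$ is a definable set.
\begin{enumerate}
\item[(F1)] A definable subset of $X\times\bZ^b$ has the form $\{(x,l):(\beta(x),l)\in S\}$, where $\beta\colon X\to\bZ^{b'}$ is definable and $S$ is a Presburger set. A definable map $X\times\bZ^b\to F$ agrees, on each part of a finite definable partition, with a definable function of $x$ alone. Both statements follow from the elimination of field quantifiers and definable choice; see \cite{Den84,Clu03}. For the second, the value is a root of one of finitely many polynomials whose coefficients depend only on $x$.
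\item[(F2)] Given finitely many Presburger subsets of $\bZ^b\times\bZ$ and Presburger functions on it, there is a finite partition, compatible with these subsets, into cells $\{(s,l):s\in S,\ a(s)\le l\le a'(s),\ l\equiv l_0\bmod l_1\}$ on which the functions are affine with rational coefficients. Here $S,a,a'$ are Presburger, and either bound may be absent \cite[Theorem~1]{Clu03}.
\item[(F3)] Let $Y\subset X\times F^a$ be definable with bounded fibers $Y_x$, and let $h\colon Y\to F$ be definable. Then $x\mapsto\int_{Y_x}\psi(h(x,y))\,dy$ lies in the algebra generated by the functions $\beta$, $q^\beta$ and $\psi\circ h'$, where $\beta\colon X\to\bZ$ and $h'\colon X\to F$ are definable \cite[\S3.2]{CGH14}.
\end{enumerate}

We need to allow complex bases. Consider the eigenvalues of the elements $\mu(\varpi)$ on the Jacquet modules of $\pi$, where $\mu$ is a central cocharacter of the corresponding Levi subgroup. Let $\Gamma\subset\bC^\times$ consist of the numbers with a positive power in the group generated by $q$, these eigenvalues and their complex conjugates. Let $\cE(X)$ be the $\bC$-algebra generated by the functions
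\[
\beta,\qquad z^\beta,\qquad\psi\circ h\qquad(z\in\Gamma;\ \ \beta\colon X\to\bZ\text{ and }h\colon X\to F\text{ definable}).
\]
It contains the characteristic functions of definable sets. It is stable under complex conjugation and under pullback by definable maps.

\begin{lemma}\label{lem:constructible}
\begin{enumerate}
\item Let $f\in\cE(X\times\bN)$. There are $f_{z,d}\in\cE(X)$, for $z\in\Gamma$ and $d\in\bN$, almost all zero, such that for each $x$,
\[
f(x,l)=\sum_{z,d}f_{z,d}(x)\,l^dz^l\qquad\text{for all sufficiently large } l .
\]
The number $f_{z,d}(x)$ depends only on the germ of $f(x,\cdot)$ at infinity, and it does so linearly.
\item Let $Y\subset X\times F^a$ be definable with bounded fibers, and let $f\in\cE(Y)$ be integrable on each fiber. Then $x\mapsto\int_{Y_x}f(x,y)\,dy$ belongs to $\cE(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\in\cE(X\times\bZ)$. By (F1) and (F2), $X\times\bZ$ is a finite disjoint union of cells over definable subsets of $X$, on each of which $f$ is a finite sum of terms $g(x)l^dz^l$ with $g\in\cE(X)$ and $z\in\Gamma$. Here we use that $\Gamma$ contains the roots of its elements. The congruence conditions defining the cells can be expanded in roots of unity.

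For fixed $x$ and large $l$, only the cells without an upper bound occur. This proves (1), since the germs of the sequences $l^dz^l$ are linearly independent. Moreover, $l^dz^l$ is the difference sequence of a polynomial multiple of $z^l$. Summing over bounded cells, we see that $(x,l')\mapsto\sum_{\abs l\le l'}f(x,l)$ belongs to $\cE(X\times\bN)$.

For (2), write $f=\sum_ig_i(\beta)\psi(h_i)$ with a single definable map $\beta\colon Y\to\bZ^b$ and $g_i\in\cE(\bZ^b)$. By (F3), the integral of $f$ over $Y_x\cap\beta^{-1}(l)$ is an element of $\cE(X\times\bZ^b)$. Sum it over the box $[-l',l']^b$, one variable at a time. We obtain an element $I$ of $\cE(X\times\bN)$, and $I(x,l')$ tends to $\int_{Y_x}f$ as $l'\to\infty$. The limit of a convergent exponential polynomial is its constant term. So the integral is $I_{1,0}(x)$.
\end{proof}

Let $A$ be a maximal split torus of $G$, and let $N_0$ be the unipotent radical of a minimal parabolic subgroup containing $A$.

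\begin{lemma}\label{lem:coefficients}
Every matrix coefficient $g\mapsto\langle\pi(g)\xi,\xi^\vee\rangle$ belongs to $\cE(G)$.
\end{lemma}

\begin{proof}
Let $J$ be a principal congruence subgroup of $G$ which fixes $\xi$ and $\xi^\vee$. Let $\mu_1,\dots,\mu_b$ generate the monoid of dominant cocharacters of $A$, and put $a_l=\prod_i\mu_i(\varpi)^{l_i}$ for $l\in\bN^b$. By the Cartan decomposition, $G$ is the union of the sets $J\omega a_l\omega'J$, where $\omega$ and $\omega'$ run over a finite set.

The condition $g\in J\omega a_l\omega'J$ is definable in $(g,l)$. Indeed, $a_l$ matters only modulo a fixed open subgroup of $A$. Also $\varpi^{\bZ}(1+\varpi^r\Oo)$ is definable for each $r\ge1$, being a finite union of cosets of a group of powers. Choose the first possible pair $(\omega,\omega')$ and the lexicographically smallest $l$. We are reduced to showing that $l\mapsto\langle\pi(a_l)\xi_1,\xi_1^\vee\rangle$ belongs to $\cE(\bN^b)$, for all $\xi_1$ and $\xi_1^\vee$.

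Let $J'$ be a compact open subgroup with Iwahori factorizations which fixes both vectors, and let $e$ be the projection onto the finite-dimensional space $\cV^{J'}$. Put $T_i=e\pi(\mu_i(\varpi))e$. By \cite[\S4.1]{Cas95}, $e\pi(a_l)e=\prod T_i^{l_i}$, and the nonzero eigenvalues of $T_i$ are eigenvalues of $\mu_i(\varpi)$ on an unnormalized Jacquet module. They lie in $\Gamma$, and the claim follows from the Jordan form of the $T_i$.
\end{proof}

\subsection{Construction of functionals}
We call a linear functional $\lambda$ on $\cV$ \emph{constructible} if $W_\xi(g)=\lambda(\pi(g)\xi)$ belongs to $\cE(G)$ for every $\xi\in\cV$.

Put $S=AN_0$ and $S_l=\{s\in S:\norm s\le q^l\}$. The $S_l$ are compact open subsets of $S$ and form a definable family. There is a compact set $\mathcal C$ with $G=\mathcal CS=S\mathcal C$. In the coordinates given by $A\cong(F^\times)^a$ and the exponential map of $N_0$, the density of a left Haar measure $ds$ belongs to $\cE(S)$.

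\begin{lemma}\label{lem:moderate}
A constructible functional has moderate growth.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:constructible}, the integral $\int_{S_l}\abs{W_\xi(s)}^2ds$ is an exponential polynomial in $l$ for large $l$. Hence it is $\ll q^{2Dl}$ for some $D\ge0$. Let $S'\subset S\cap\GL_n(\Oo)$ be an open subgroup fixing $\xi$. If $\norm s=q^l$, then $sS'\subset S_l$ and $W_\xi$ is constant on $sS'$. So $W_\xi(s)\ll\norm s^D$.

Applying this to the finitely many vectors in $\pi(\mathcal C)\xi$, we bound $W_\xi$ on $G$. The exponent can be chosen independently of $\xi$, because $\pi$ is finitely generated and the height is submultiplicative.
\end{proof}

\begin{proposition}\label{prop:separate}
Let $\xi_0\in\cV$ have a nonzero image in $J_{U,\psi_U}(\pi)$. There is a constructible $\lambda\in\Hom_U(\pi,\psi_U)$ with $\lambda(\xi_0)\ne0$.
\end{proposition}

\begin{proof}
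Choose a basis of $F^n$ in which $U$ is upper unitriangular, and put
\[
U_r=\{u\in U:\val u_{ij}\ge-r(j-i)\text{ for all } i<j\},\qquad \pi_r=\int_{U_r}\psi_U^{-1}(u)\pi(u)\,du .
\]
The $U_r$, $r\in\bN$, form a definable increasing family of compact open subgroups which exhausts $U$. Since $F$ has characteristic $0$, we have $\psi_U=\psi\circ h$ for an algebraic homomorphism $h\colon U\to F$, and the exponential map carries Lebesgue measure to $du$. The image of $\pi_r\xi_0$ in $J_{U,\psi_U}(\pi)$ is a nonzero multiple of that of $\xi_0$. So $\pi_r\xi_0\ne0$ for all $r$.

The contragredient of $\pi$ is finitely generated, and $G=\mathcal CS$. Hence there are smooth functionals $\xi_1^\vee,\dots,\xi_b^\vee$ such that every $\xi\ne0$ satisfies $\langle\pi(s)\xi,\xi_i^\vee\rangle\ne0$ for some $s\in S$ and some $i$. Define linear functionals
\[
I(r,l;\xi)=\sum_{i=1}^b\int_{S_l}\langle\pi(s)\pi_r\xi,\xi_i^\vee\rangle\,\overline{\langle\pi(s)\pi_r\xi_0,\xi_i^\vee\rangle}\,ds .
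\]
They have three properties.
\begin{enumerate}
\item[(i)] For each $\xi$, the function $(g,r,l)\mapsto I(r,l;\pi(g)\xi)$ belongs to $\cE(G\times\bN^2)$, by Lemmas~\ref{lem:coefficients} and \ref{lem:constructible}(2).
\item[(ii)] $I(r,l;\pi(u)\xi)=\psi_U(u)I(r,l;\xi)$ for $u\in U_r$.
\item[(iii)] For each $r$, we have $I(r,l;\xi_0)>0$ when $l$ is large.
\end{enumerate}

Let $I_{z,d}(r;\xi)$ be the coefficients given by Lemma~\ref{lem:constructible}(1) in the variable $l$. For $\xi=\xi_0$ only finitely many pairs $(z,d)$ occur, and by (iii) at least one coefficient is nonzero for each $r$. So there is a pair $(z,d)$ with $I_{z,d}(r;\xi_0)\ne0$ for infinitely many $r$.

Now expand $I_{z,d}(r;\xi)$ in the variable $r$. Some coefficient $\lambda(\xi)$ of this expansion does not vanish at $\xi_0$. It is linear in $\xi$, and it is constructible by (i). Each $u\in U$ lies in $U_r$ for all large $r$, so (ii) gives $\lambda\in\Hom_U(\pi,\psi_U)$.
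\end{proof}

\subsection{The criterion and the asymptotic expansion}

\begin{theorem}\label{thm:general}
The elements of $\Hom_U(\pi,\psi_U)$ of moderate growth separate the points of $J_{U,\psi_U}(\pi)$. Moreover, the following are equivalent.
\begin{enumerate}
\item $\Hom_U(\pi,\psi_U)$ is finite-dimensional.
\item Every element of $\Hom_U(\pi,\psi_U)$ is constructible.
\item Every element of $\Hom_U(\pi,\psi_U)$ has moderate growth.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:separate} and Lemma~\ref{lem:moderate}. The constructible functionals form a subspace of the dual of $J_{U,\psi_U}(\pi)$ which separates points, so (1) implies (2). By Lemma~\ref{lem:moderate}, (2) implies (3).

Suppose that (1) fails. Since $\pi$ is finitely generated, there are $\xi\in\cV$ and $g_1,g_2,\ldots\in G$ such that the vectors $\pi(g_i)\xi$ are linearly independent in $J_{U,\psi_U}(\pi)$. A functional on this space with $\lambda(\pi(g_i)\xi)=i\norm{g_i}^i$ for all $i$ does not have moderate growth.
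\end{proof}

\begin{theorem}\label{thm:expansion}
Assume that $\Hom_U(\pi,\psi_U)$ is finite-dimensional, and let $\lambda$ belong to it. Let $A'\subset G$ be a split torus, $g\in G$ and $\xi\in\cV$. Then $X_*(A')$ is a finite disjoint union of sets $\mu_0+\bN\mu_1+\dots+\bN\mu_d$, with $\mu_1,\dots,\mu_d$ linearly independent, on each of which
\[
W_\xi\big(g\,\mu(\varpi)\big)=\sum_{z\in\Gamma^d}\mathcal Q_z(l_1,\dots,l_d)\,z_1^{l_1}\cdots z_d^{l_d},\qquad\mu=\mu_0+\sum_il_i\mu_i .
\]
Here the $\mathcal Q_z$ are polynomials, almost all zero.
\end{theorem}

\begin{proof}
The left-hand side is the average of $a\mapsto W_\xi(ga)$ over the coset of $\mu(\varpi)$ modulo a small congruence subgroup of $A'$. These cosets form a definable family. By Theorem~\ref{thm:general} and Lemma~\ref{lem:constructible}(2), the left-hand side belongs to $\cE(X_*(A'))$.

By (F1), a definable map $X_*(A')\to F$ takes finitely many values. So our function is an exponential polynomial in $\beta(\mu)$, for a Presburger map $\beta\colon X_*(A')\to\bZ^b$. Every Presburger set is a finite disjoint union of translates of monoids with linearly independent generators \cite{GS66,ES69}. Apply this to the graph of $\beta$. The projection to $X_*(A')$ is injective on each part, so it preserves the linear independence of the generators. On each part, $\beta$ is an affine function of $l_1,\dots,l_d$.
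\end{proof}

\section{Application: rationality of Rankin--Selberg integrals}\label{sec:application}

We return to $G=\GL_{kc}$. Let $k\le k'$. Let $W$ belong to the model of a $(k,c)$ representation with respect to $\psi$, and let $W'$ belong to the model of a $(k',c)$ representation with respect to $\psi^{-1}$. Kaplan \cite[\S10.1]{Kap26} considers
\[
Z(s)=\int_{U\backslash G}W(g)\,W'(\diag(g,I_{(k'-k)c}))\,\Phi(\pr(g))\,\abs{\det g}^s\,dg .
\]
Here $\Phi$ is a Schwartz--Bruhat function on the $c\times kc$ matrices if $k=k'$, and $\Phi=1$ if $k<k'$. He proves absolute convergence in a right half-plane. For $k=k'$ and irreducible representations, rationality is due to Lapid and Mao \cite{LM20}.

\begin{theorem}
The integral $Z(s)$ is a rational function of $q^{-s}$.
\end{theorem}

\begin{proof}
Enlarge $\Gamma$ so that it serves both representations. By the Iwasawa decomposition, $Z(s)$ is a finite sum of integrals $\int_Mf(m)\abs{\det m}^s\,dm$, where $dm$ is the additive measure. By Theorem~\ref{thm:general}, each $f$ belongs to $\cE(M)$. It is locally constant, and the entries of $m$ are bounded on its support (see the proof of \cite[Theorem~10.2]{Kap26}).

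Let $a(l)$ be the integral of $f$ over $\{m:\val\det m=l\}$. This set meets the support of $f$ in a compact set, and the intersection is empty when $l$ is less than a constant. By Lemma~\ref{lem:constructible}, $a(l)$ is an exponential polynomial for large $l$. Hence $\sum_la(l)q^{-ls}$ is rational in $q^{-s}$.
\end{proof}

\end{document}
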